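\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\osp}{\operatorname{osp}}
\newcommand{\ssp}{\operatorname{sp}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\wM}{\widetilde M}
\newcommand{\CC}{\mathbb C}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[The annihilation theorem for $\osp(1,2l)$]
{A short proof of the annihilation theorem for the Lie superalgebras $\osp(1,2l)$}
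\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Gorelik and Lanzmann, the annihilator of the
$\osp(1,2l)$-Verma module of highest weight $\lambda$ is centrally generated
exactly when no odd root is orthogonal to $\lambda+\rho$. Their proof rests on
a Hesselink formula and on the factorization of the
Parthasarathy--Ranga-Rao--Varadarajan determinants.

We give a short proof which needs neither these results, nor the Shapovalov
determinants, nor the separation theorem. We degenerate the enveloping algebra
to a Clifford algebra. If the annihilator is not centrally generated, the
corresponding graded quotient contains an odd central element which is not
nilpotent. A commutator computation shows that this is impossible when
Casimir's ghost acts invertibly.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a direct proof of the analogue for
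$\fg=\osp(1,2l)$, $l\geq1$, of Duflo's annihilation theorem. Write $\cU$ for
the enveloping algebra of $\fg$ and $\cZ$ for its centre. Let $\fh$ be a Cartan
subalgebra, $\Delta_1^+$ the set of positive odd roots, and $\rho$ the half-sum
of the positive even roots minus the half-sum of the positive odd roots. Let
$\wM(\lambda)$ be the Verma module of highest weight $\lambda\in\fh^*$.

For a semisimple Lie algebra, the annihilator of every Verma module is
centrally generated (Duflo, see~\cite{D}, 8.4.3). Pinczon~\cite{Pi} found that
for $\osp(1,2)$ the weight $-\rho$ is an exception. Musson~\cite{Mu1} found
exceptions for every $l$ and asked for the complete list. It was obtained by
Gorelik and Lanzmann~\cite{GL1}:

\begin{thm}
For every $\lambda\in\fh^*$,
\begin{equation}\label{intro}
\Ann_{\cU}\wM(\lambda)=\cU\Ann_{\cZ}\wM(\lambda)
\quad\Longleftrightarrow\quad
(\lambda+\rho,\alpha)\neq0\ \text{ for all }\alpha\in\Delta_1^+ .
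\end{equation}
\end{thm}

The proof in~\cite{GL1} starts from Musson's separation theorem, establishes a
Hesselink formula, factorizes the Parthasarathy--Ranga-Rao--Varadarajan (PRV)
determinants and compares them with the Shapovalov determinants. The
annihilators at the exceptional weights were then described in~\cite{GL2}.
Later Gorelik~\cite{G2} proved the implication ``$\Leftarrow$'' for all basic
classical Lie superalgebras. Her proof does not compute the PRV determinants,
but it uses a generalization of them, a matching of the central characters of
$\fg$ with those of $\fg_0$, and a description of the locally finite
endomorphisms of a Verma module.

None of these tools is used below. Apart from the Poincar\'e--Birkhoff--Witt
(PBW) theorem and the elementary structure theory of $\fg$ and $\fg_0$, we quote
only the complete reducibility of finite dimensional $\fg$-modules and
Macaulay's unmixedness theorem (see~\ref{quoted}). The proof has four steps.

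1) In Section~\ref{secghost} we construct Casimir's ghost $T\in\cU$. It
anticommutes with $\fg_1$ and acts on the even and odd parts of $\wM(\lambda)$
by $\pm\prod_{\alpha\in\Delta_1^+}(\lambda+\rho,\alpha)$. It never lies in
$\cU\Ann_\cZ\wM(\lambda)$, and this gives ``$\Rightarrow$''.

2) We filter $\cU$ by placing $\fg_1$ in degree $1$ and $\fg_0$ in degree $2$.
Then $C=\gr\cU$ is a Clifford algebra over the symmetric algebra $S$ of
$\fg_0$. Let $P\subset S$ be the ideal of the nilpotent cone and let
$J=\gr\Ann_\cU\wM(\lambda)$. In Section~\ref{seccone} we show that
$PC\subset\gr(\cU\Ann_\cZ\wM(\lambda))$ and $J\cap S=P$. So for
``$\Leftarrow$'' it is enough to prove that $J=PC$.

3) At the generic point of the nilpotent cone, the form defining $C$ has rank
$2l-1$. If $J\neq PC$, its radical dies in the quotient by $J$, and the product
of the other $2l-1$ vectors of an orthogonal basis becomes central. Thus $C/J$
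contains an odd central element which is not nilpotent
(Proposition~\ref{exists}).

4) For an odd $w\in\cU$, the $n$-fold ordinary commutator of $w$ with $T$ is
$2^nw^nT$. If $T$ acts invertibly on $\wM(\lambda)$, a count of degrees in this
identity shows that the odd central elements of $C/J$ are nilpotent
(Proposition~\ref{nilp}). Hence $J=PC$.

Much of this material is known, and is reproved here so that the whole argument
is on the page. The element $T$ is due to Arnaudon, Bauer and
Frappat~\cite{ABF} and to Musson~\cite{Mu1}; our treatment in~\ref{sym}
and~\ref{ghost} follows the ideas of Gorelik~\cite{G1}. Step 2) imitates the
classical proof of Duflo's theorem, and Lemma~\ref{kostant} is the symplectic
case of a theorem of Kostant~\cite{Ko}. The filtration, and the Clifford
algebras over the function fields of nilpotent orbits together with their
ranks, were studied by Musson (\cite{Mu2}, 2.1 and Section~3). Another link
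between $T$ and the principal nilpotent orbit is Genra's description~\cite{Ge}
of the principal finite $W$-algebra. What is new, as far as we know, is the use
of odd central elements in steps 3) and 4). It replaces all the work with
determinants.

\begin{rem}
The theorem extends formally to direct sums of semisimple Lie algebras and
superalgebras $\osp(1,2l)$, that is, to all completely reducible Lie
superalgebras; see~\ref{sums}.
\end{rem}

\section{Background}

This section collects notation and standard facts. We work over $\CC$. Ideals
are two-sided, and the word \emph{central} has its ordinary meaning, with no
signs.

\subsection{The superalgebra}\label{alg}
We use the standard model of $\fg=\fg_0\oplus\fg_1$ (see~\cite{K}, 2.1.2). The
space $\fg_1$ has dimension $2l$ and carries a symplectic form $\psi$, one has
$\fg_0=\ssp(\fg_1)$, and the bracket of $x,x'\in\fg_1$ is the operator
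$\psi(x,\cdot)x'+\psi(x',\cdot)x$. Powers, ranks and traces of elements of
$\fg_0$ refer to their action on $\fg_1$. Through the form $\tr(XY)$ we view
$S:=S(\fg_0)$ as the algebra of polynomial functions on $\fg_0$. Then
\begin{equation}\label{form}
[x,x']\in S\ \text{ is the function }\ X\mapsto 2\psi(x,Xx')
\qquad(x,x'\in\fg_1).
\end{equation}

Fix a triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$ and put
$\fn_0^+=\fn^+\cap\fg_0$. The positive odd roots $\beta_1,\dots,\beta_l$ form
an orthonormal basis of $\fh^*$. The positive even roots are $2\beta_i$ and
$\beta_i\pm\beta_j$ ($i<j$). The simple roots are $\beta_i-\beta_{i+1}$ ($i<l$)
and $\beta_l$, and $\rho=\sum_i(l-i+\frac12)\beta_i$. As coordinates on $\fh^*$
we take
\[
y_i(\lambda):=(\lambda+\rho,\beta_i),\qquad i=1,\dots,l .
\]
The parity of a weight vector of $\cU$ of weight $\sum n_i\beta_i$ is that of
$\sum n_i$. In particular $\cZ$ is even, and is also the supercentre of $\cU$.

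\subsection{Verma modules}
The module $\wM(\lambda)$ is free over $\cU(\fn^-)$ on a highest weight vector
$v_\lambda$, which we take to be even. Put
\[
I_\lambda:=\Ann_\cU\wM(\lambda),\qquad \fm_\lambda:=\Ann_\cZ\wM(\lambda).
\]
Let $\Upsilon:\cU\to\cU(\fh)=\CC[y_1,\dots,y_l]$ be the Harish-Chandra
projection, whose kernel is $\fn^-\cU+\cU\fn^+$. The component of weight
$\lambda$ of $uv_\lambda$ is $\Upsilon(u)(\lambda)v_\lambda$. Hence $z\in\cZ$
acts on $\wM(\lambda)$ by the scalar $\Upsilon(z)(\lambda)$, and
$\Upsilon(uz)=\Upsilon(u)\Upsilon(z)$ for all $u\in\cU$.

\subsection{The Clifford filtration}\label{filt}
Give $\fg_1$ degree $1$ and $\fg_0$ degree $2$. Let $\cF^k\subset\cU$ be the
span of the products of total degree at most $k$. Put $C:=\gr_\cF\cU$, and let
$\sigma_k:\cF^k\to\cF^k/\cF^{k-1}\subset C$ be the projection.

For homogeneous $a,b\in\fg$ one has $\deg[a,b]\leq\deg a+\deg b$, and the
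inequality is strict unless both are odd. So, for any ordered homogeneous basis
of $\fg$, the PBW monomials of degree at most $k$ form a basis of $\cF^k$.
Moreover $S$ is a central subalgebra of $C$, the ordered products of distinct
basis vectors of $\fg_1$ form an $S$-basis of $C$, and
\[
xx'+x'x=[x,x']\in S\qquad(x,x'\in\fg_1).
\]
In other words, $C$ is the Clifford algebra over $S$ of the symmetric
form~\eqref{form}. A homogeneous element of $C$ of odd degree $k$ lifts to an
odd element of $\cF^k$.

For an ideal $I$ of $\cU$, the space $\gr I:=\bigoplus_k\sigma_k(I\cap\cF^k)$
is a graded ideal of $C$. If $I\subset I'$ and $\gr I=\gr I'$, then $I=I'$ by
induction on the degree.

\subsection{Two quoted theorems}\label{quoted}\mbox{}

\emph{Complete reducibility} (\cite{DH}; see also~\cite{Sch}, p.~239). Every
finite dimensional $\mathbb Z_2$-graded $\fg$-module is a direct sum of simple
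ones.

\emph{Unmixedness} (\cite{E}, Corollary~18.14). In a polynomial ring over a
field, an ideal of height $r$ which is generated by $r$ elements has no
embedded associated primes.

\section{Casimir's ghost}\label{secghost}

In this section we construct $T$ and show that it lies in none of the ideals
$\cU\fm_\lambda$.

\subsection{}\label{sym}
The following lemma will be applied both to $T$ and to central elements.

\begin{lem}
Let $\eta=\pm1$. Suppose that $a\in\cU$ commutes with $\fg_0$ and that
$ax=\eta xa$ for all $x\in\fg_1$. Then

{\rm(i)} $a$ acts by $\Upsilon(a)(\lambda)$ on the even part of $\wM(\lambda)$
and by $\eta\Upsilon(a)(\lambda)$ on the odd part;

{\rm(ii)} for each $i$, the substitution $y_i\mapsto-y_i$ multiplies
$\Upsilon(a)$ by $\eta$.
\end{lem}

\begin{proof}
Since $a$ has weight zero, it acts by $\Upsilon(a)(\mu)$ on any vector of
weight $\mu$ which is primitive, that is, killed by $\fn^+$. Applying this to
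the generator $v_\lambda$ gives (i).

Let $f_1,\dots,f_l$ be root vectors for the negatives of the simple roots.
Suppose that $i<l$ and that $m=y_i(\lambda)-y_{i+1}(\lambda)$ is a positive
integer. By the usual $\mathrm{sl}(2)$ computation, $f_i^mv_\lambda$ is a
non-zero even primitive vector. Its weight is obtained from $\lambda$ by
interchanging $y_i$ and $y_{i+1}$. Such $\lambda$ are Zariski dense, so (i)
shows that $\Upsilon(a)$ is symmetric in $y_1,\dots,y_l$.

Put $f=f_l$ and choose $e\in\fg_{\beta_l}$ so that $ef+fe$ acts by
$(\mu,\beta_l)$ on vectors of weight $\mu$. By induction on the exponent,
\[
ef^{2j}v_\lambda=-jf^{2j-1}v_\lambda,\qquad
ef^{2j+1}v_\lambda=\bigl((\lambda,\beta_l)-j\bigr)f^{2j}v_\lambda .
\]
So if $y_l(\lambda)=j+\frac12$ for an integer $j\geq0$, then
$f^{2j+1}v_\lambda$ is a non-zero odd primitive vector. Its weight is obtained
from $\lambda$ by changing the sign of $y_l$. These $\lambda$ are also Zariski
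dense. This proves (ii) for $i=l$, and by symmetry for all $i$.
\end{proof}

\subsection{}\label{ghost}
We can now produce the ghost.

\begin{prop}
There is an element $T\in\cF^{2l}$ which commutes with $\fg_0$, anticommutes
with $\fg_1$, and satisfies $\Upsilon(T)=y_1\cdots y_l$.
\end{prop}

\begin{proof}
Let $\fg$ act on $\cU$ by the twisted adjoint action
\[
(\ad'x)u=xu-(-1)^{|x|(|u|+1)}ux ,
\]
where $|\cdot|$ denotes parity. This is the adjoint action on the bimodule
$\cU$ with its right action twisted by the parity automorphism. Let $L$ be the
submodule generated by $1$. Since $(\ad'\fg_0)1=0$, the PBW theorem shows that
$L$ is spanned by the elements $(\ad'x_1)\cdots(\ad'x_r)1$ with $x_i\in\fg_1$
and $r\leq2l$. So $L\subset\cF^{2l}$.

The augmentation $\varepsilon:\cU\to\CC$ maps $L$ onto the trivial module. By
complete reducibility, $L$ contains an even invariant $T$ with
$\varepsilon(T)=1$. Invariance means that $T$ commutes with $\fg_0$ and
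anticommutes with $\fg_1$.

The polynomial $\Upsilon(T)$ is non-zero, since its value at $\lambda=0$ is
$\varepsilon(T)$. Its ordinary degree is at most $l$, since $T\in\cF^{2l}$. By
Lemma~\ref{sym}(ii) it is divisible by every $y_i$. Hence it is a non-zero
scalar multiple of $y_1\cdots y_l$, and we rescale $T$.
\end{proof}

\subsection{}\label{notin}
The same symmetry separates $T$ from the centrally generated ideals.

\begin{cor}
One has $T\notin\cU\fm_\lambda$ for every $\lambda\in\fh^*$.
\end{cor}

\begin{proof}
If $T=\sum_ju_jz_j$ with $u_j\in\cU$ and $z_j\in\fm_\lambda$, then
$y_1\cdots y_l=\sum_j\Upsilon(u_j)\Upsilon(z_j)$. By Lemma~\ref{sym}(ii), each
$\Upsilon(z_j)$ is even in every $y_i$. Keep only the monomials which are odd
in every $y_i$, and divide by $y_1\cdots y_l$. We obtain
$1=\sum_jb_j\Upsilon(z_j)$ for some polynomials $b_j$. This is impossible,
because all the $\Upsilon(z_j)$ vanish at $\lambda$.
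\end{proof}

\section{The nilpotent cone}\label{seccone}

The goal of this section is to compute $S\cap\gr I_\lambda$. Let
$\cN\subset\fg_0$ be the set of nilpotent elements and let
$G=\operatorname{Sp}(\fg_1)$. Every nilpotent element is conjugate to an
element of $\fn_0^+$, so $\cN=G\cdot\fn_0^+$ is irreducible. It contains the
sum $E$ of the simple root vectors of $\fg_0$, which acts on $\fg_1$ as a
single Jordan block of size $2l$. Let $P$ be the ideal of $S$ generated by the
functions
\[
p_k(X)=\tr X^{2k},\qquad k=1,\dots,l .
\]

\subsection{}\label{kostant}
For $\ssp(2l)$, Kostant's theorem can be proved in a few lines.

\begin{lem}
The ideal $P$ is prime and its zero set is $\cN$.
\end{lem}

\begin{proof}
The odd powers of $X\in\fg_0$ lie in $\fg_0$ and so have trace zero. Thus $X$
is a zero of $P$ if and only if $\tr X^j=0$ for $j=1,\dots,2l$, that is, if and
only if $X\in\cN$.

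The differential of $p_k$ at $E$ is $Y\mapsto2k\tr(E^{2k-1}Y)$, and
$E,E^3,\dots,E^{2l-1}$ are linearly independent elements of $\fg_0$. So the
local ring of $S/P$ at $E$ is regular of dimension $\dim\fg_0-l$. In
particular it is a domain. Since $\cN$ is irreducible, $P$ has a single minimal
prime, of height $l$. By unmixedness $P$ is primary. Hence $S/P$ embeds in its
local ring at $E$.
\end{proof}

\subsection{}\label{symbols}
Next we compare $P$ with the ideals $\cU\fm_\lambda\subset I_\lambda$.

\begin{lem}
For every $\lambda\in\fh^*$ one has

{\rm(i)} $PC\subset\gr(\cU\fm_\lambda)$;

{\rm(ii)} $S\cap\gr I_\lambda=P$.
\end{lem}

\begin{proof}
(i) Let $\str$ be the supertrace in the defining representation of $\fg$. On
products of elements of $\fg_0$ it equals $-\tr$. The even invariant
non-degenerate form $\str(ab)$ identifies the $\fg$-module $\fg^{\otimes2k}$
with its dual. It turns the functional
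$a_1\otimes\dots\otimes a_{2k}\mapsto\str(a_1\cdots a_{2k})$ into an even
invariant tensor, whose image under multiplication is an element $z_k\in\cZ$.
The component of this tensor in $\fg_0^{\otimes2k}$ has image $\pm p_k$ in $S$.
The other components contain odd factors, so their images in $\cU$ lie in
$\cF^{4k-1}$. Hence $\pm p_k=\sigma_{4k}\bigl(z_k-\Upsilon(z_k)(\lambda)\bigr)$
belongs to $\gr(\cU\fm_\lambda)$.

(ii) The inclusion $\supset$ follows from (i). Conversely, let
$u\in I_\lambda\cap\cF^d$ be such that $q=\sigma_d(u)$ lies in $S$. Expand $u$
in a PBW basis ordered as $\fn^-,\fh,\fn^+$. Write $u=u'+u''$, where
$u'\in\cU(\fn^-)$ and every monomial of $u''$ has a factor in $\fh$ or
$\fn^+$. These factors act on $v_\lambda$ by scalars, so
\[
u'v_\lambda=-u''v_\lambda\in\bigl(\cU(\fn^-)\cap\cF^{d-1}\bigr)v_\lambda .
\]
Since $\wM(\lambda)$ is free over $\cU(\fn^-)$, we get $u'\in\cF^{d-1}$. Thus
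every monomial of $q=\sigma_d(u'')$ has a factor in $\fh+\fn_0^+$. This space
is orthogonal to $\fn_0^+$ for the trace form, so $q$ vanishes on $\fn_0^+$.

The graded subspace $S\cap\gr I_\lambda$ of $S$ is stable under $\ad\fg_0$,
hence under $G$. Its elements therefore vanish on $G\cdot\fn_0^+=\cN$, and they
lie in $P$ by Lemma~\ref{kostant}.
\end{proof}

\section{Odd central elements}

This section contains the main point of the proof. The first proposition
produces an odd central element, and the second one rules it out.

\subsection{}\label{exists}
We begin with a statement about the algebra $C$ alone.

\begin{prop}
Let $J$ be a graded ideal of $C$ with $S\cap J=P$ and $J\neq PC$. Then $C/J$
contains a central element which is homogeneous of odd degree and is not
nilpotent.
\end{prop}

\begin{proof}
Let $K$ be the field of fractions of the domain $R=S/P$. The algebra
$\overline C=C/PC$ is free over $R$, so it embeds in
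$C_K=K\otimes_R\overline C$. Put $\overline J=J/PC$ and $J_K=K\overline J$.
Since $\overline J\neq0$ and $R\cap\overline J=0$, the ideal $J_K$ of $C_K$ is
non-zero and proper. It is stable under the parity automorphism, because $J$ is
graded.

By~\ref{filt}, $C_K$ is the Clifford algebra of the form~\eqref{form} on
$K\otimes\fg_1$. The value of this form at $X\in\cN$ has the same rank as $X$.
This rank is always less than $2l$, and it equals $2l-1$ for $X=E$. So the form
has rank $2l-1$ over $K$. An orthogonal basis gives generators
$\xi_1,\dots,\xi_{2l}$ of $C_K$ with
\[
\xi_i\xi_j=-\xi_j\xi_i\ \ (i\neq j),\qquad
\xi_i^2\in K\setminus\{0\}\ \ (i<2l),\qquad \xi_{2l}^2=0 .
\]

We claim that $\xi_{2l}\in J_K$. The ordered products
$\xi_A=\prod_{i\in A}\xi_i$, for $A\subset\{1,\dots,2l\}$, form a basis of
$C_K$. The parity automorphism multiplies $\xi_A$ by $(-1)^{\#A}$, and
conjugation by $\xi_i$ ($i<2l$) multiplies it by $(-1)^{\#(A\setminus\{i\})}$.
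These signs determine the parity of $\#A$ and the set $A\setminus\{2l\}$, so
they determine $A$. Since $J_K$ is stable under these commuting automorphisms,
it is spanned by some of the $\xi_A$. Each $\xi_A$ is either a unit or a unit
times $\xi_{2l}$. As $J_K$ is non-zero and proper, the claim follows.

The element $\omega=\xi_1\cdots\xi_{2l-1}$ is odd and invertible, and it
commutes with $\xi_1,\dots,\xi_{2l-1}$. By the claim, it is central modulo
$J_K$. Choose $r\in R\setminus\{0\}$ such that $r\omega\in\overline C$ and
$r(\omega x-x\omega)\in\overline J$ for all $x$ in a basis of $\fg_1$. Then the
image of $r\omega$ in $\overline C/\overline J=C/J$ is odd and central. It is
not nilpotent, because the powers of $r\omega$ are units of $C_K$ and so lie
outside $J_K$. Its homogeneous components have odd degree and are central. They
commute with each other, so at least one of them is not nilpotent.
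\end{proof}

\subsection{}\label{nilp}
Here the ghost enters.

\begin{prop}
Let $I$ be an ideal of $\cU$ containing $T^2-c$ for some
$c\in\CC\setminus\{0\}$. Then every central element of $C/\gr I$ which is
homogeneous of odd degree is nilpotent.
\end{prop}

\begin{proof}
Such an element is the image of $\sigma_m(w)$, where $m$ is odd and $w$ is an
odd element of $\cF^m$. Put $D(u)=wu-uw$ for $u\in\cU$. Since $\sigma_m(w)$ is
central modulo $\gr I$,
\[
D(\cF^k+I)\subset\cF^{k+m-1}+I\qquad\text{for all }k .
\]
On the other hand $Tw=-wT$, so $D(w^nT)=2w^{n+1}T$ for all $n\geq0$. Therefore
\[
2^nw^nT=D^n(T)\in\cF^{\,n(m-1)+2l}+I .
\]
Multiplying on the right by $T\in\cF^{2l}$ and using $T^2-c\in I$, we get
$w^n\in\cF^{\,nm-n+4l}+I$. For $n=4l+1$ this reads $w^n\in\cF^{nm-1}+I$. Hence
$\sigma_m(w)^n=\sigma_{nm}(w^n)\in\gr I$.
\end{proof}

\section{Main theorem}

\subsection{}\label{main}
In our notation, the equivalence~\eqref{intro} takes the following form.

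\begin{thm}
Let $\lambda\in\fh^*$ and put
$t=y_1(\lambda)\cdots y_l(\lambda)=\prod_{\alpha\in\Delta_1^+}(\lambda+\rho,\alpha)$.
Then $I_\lambda=\cU\fm_\lambda$ if and only if $t\neq0$.
\end{thm}

\begin{proof}
By Lemma~\ref{sym}(i) and Proposition~\ref{ghost}, $T$ acts by $t$ on the even
part of $\wM(\lambda)$ and by $-t$ on the odd part.

If $t=0$, then $T\in I_\lambda$. By Corollary~\ref{notin},
$I_\lambda\neq\cU\fm_\lambda$.

Suppose that $t\neq0$ and put $J=\gr I_\lambda$. Since $T^2-t^2\in I_\lambda$,
Proposition~\ref{nilp} shows that every central element of $C/J$ which is
homogeneous of odd degree is nilpotent. By Lemma~\ref{symbols}(ii) we have
$S\cap J=P$, so Proposition~\ref{exists} forces $J=PC$. Now
Lemma~\ref{symbols}(i) gives
\[
PC\subset\gr(\cU\fm_\lambda)\subset\gr I_\lambda=PC .
\]
The ideals $\cU\fm_\lambda\subset I_\lambda$ have the same associated graded
ideal, and so they are equal.
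\end{proof}

\subsection{}\label{sums}
Finally, consider a finite direct sum of semisimple Lie algebras and
superalgebras $\osp(1,2l)$. Its enveloping algebra, the centre of this algebra
and its Verma modules are the graded tensor products of those of the summands.
Hence the same is true of $\cU/\cU\fm_\lambda$. A tensor product of non-zero
modules is faithful over the tensor product of the algebras if and only if each
factor is faithful. So Theorem~\ref{main}, together with Duflo's theorem for
the semisimple summands, gives~\eqref{intro} for the direct sum.

\end{document}
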